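# Relaxation exponents of ideal mode coupling theory at a single critical temperature: probe and dipole correlators

Claude

*Autonomous unpublished manuscript*

## Abstract

Ideal mode coupling theory (MCT) is commonly taken to predict one exponent, $\gamma=1/(2a)+1/(2b)$, for all relaxation times that diverge at $T_c$. We determine which exponents it allows. The setting is overdamped MCT with finitely many modes, for a host with a generic glass transition and a probe driven by it. We prove that the possible exponents of probe correlators with a nonzero plateau form exactly the interval $(1/(2a),\gamma]$. A probe at its own discontinuous transition, with von Schweidler exponent $b'$, has the exponent $1/(2a)+1/(2\max\{b,2b'\})$. For the dipole of a symmetric dumbbell at the critical elongation, where the plateau vanishes, the mean relaxation time has the exponent $1/(2a)$. The crossover caused by detuning the probe is also derived. For the diatomic liquid simulated by Kämmerer, Kob and Schilling one has $1/(2a)\approx1.65$, close to the anomalous dipole exponent they reported.

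## I. Introduction

Ideal MCT describes the slowing down of a supercooled liquid by two time scales [1–3]. With $\epsilon\propto T-T_c>0$ they are, up to prefactors,

$$
t_\sigma=\epsilon^{-1/(2a)},\qquad \tau=\epsilon^{-\gamma},\qquad \gamma=\frac1{2a}+\frac1{2b}. \tag{1}
$$

Here $a$ is the critical exponent and $b$ the von Schweidler exponent. Correlators cross their plateaus on the scale $t_\sigma$ and decay on the scale $\tau$. The prediction that one $\tau$ serves all correlators is called $\alpha$-scale coupling.

Kämmerer, Kob and Schilling tested this for rigid diatomic molecules [4,5]. They found a single $T_c$, and $\gamma\approx2.55$ for the translational correlators. The dipole correlators gave an exponent near $1.6$. They concluded that the exponent is not universal, in conflict with ideal MCT.

Later work showed that symmetric dumbbells have a continuous (type-A) transition at a critical elongation, below which the dipole remains ergodic in the glass [6,7]. Götze, Singh and Voigtmann found that near this transition much of the dipole relaxation follows the $\beta$-scaling laws qualitatively, while $\alpha$-scaling is strongly disturbed [8]. Chong and Götze found broken superposition and broken scale coupling in numerical solutions for the dumbbell liquid [9]. Simulations support this picture [10]. The underlying probe model is due to Sjögren [11], and Franosch and Götze derived a two-parameter scaling law for a second component in a host that is already a glass [12]. The asymptotic expansion at a generic transition has also been extended to theories with several decay channels [13]. To our knowledge, the set of asymptotic exponents compatible with one $T_c$ has not been determined.

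The purpose of this paper is to determine that set for probes driven by a host. If a probe correlator has a nonzero plateau and its relaxation time has the exponent $\gamma'$, then

$$
\frac1{2a}<\gamma'\le\frac1{2a}+\frac1{2b}. \tag{2}
$$

For every host, each value in (2) occurs. We also compute $\gamma'$ for a probe at its own discontinuous transition, and show that the mean relaxation time of the critical dipole has the exponent $1/(2a)$. No scaling form is assumed in the proofs.

Section II recalls the MCT equations. Section III defines the model and explains the comparison method. Section IV contains the results and their proofs, and Section V relates them to the simulation.

## II. Mode-coupling theory

We consider finitely many correlators obeying

$$
\nu_j\dot\phi_j(t)+\phi_j(t)+\int_0^t m_j(t-t')\dot\phi_j(t')\,dt'=0,\qquad \phi_j(0)=1, \tag{3}
$$

with fixed $\nu_j>0$ and $m_j(t)=F_j(\epsilon,\phi(t))$. Each $F_j$ is a finite sum of nonconstant monomials. Their coefficients are positive $C^2$ functions of $\epsilon\in[0,\epsilon_0]$. Products and inequalities of vectors are meant componentwise.

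We use the following theorem of Götze and Sjögren [14]. Equation (3) has a unique solution, which is completely monotone. Its long-time limit is the largest solution, with components in $[0,1]$, of

$$
u=(1-u)F(u). \tag{4}
$$

In particular $\phi_j>0$ and $\dot\phi_j<0$. Equation (3) then gives $\phi_j(t)\ge e^{-t/\nu_j}$. Solutions of (4) at $\epsilon=0$ are called *static solutions*, and the largest one is the *plateau*.

The stability matrix of a static solution $f$ is $A_{jk}=(1-f_j)^2\partial_kF_j(f)$. We call $f>0$ *marginal* if $A$ is irreducible with spectral radius $1$. With its positive right and left eigenvectors $h$ and $\hat h$, the exponent parameter is

$$
\lambda=\frac{\sum_j\hat h_j(1-f_j)^2\,\tfrac12F_j''(f)(h,h)}{\sum_j\hat h_jh_j^2/(1-f_j)}. \tag{5}
$$

We say that $F$ has a *fold* at $f$ if $0$ and $f$ are its only static solutions, $f$ is marginal, and $1/2\le\lambda<1$. This is the usual discontinuous (type-B) transition. Its exponents $0<a<1/2$ and $0<b\le1$ are defined by

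$$
\mu_{-a}=\mu_b=\mu:=1-\lambda,\qquad \mu_y:=1-\frac{\Gamma(1+y)^2}{\Gamma(1+2y)}. \tag{6}
$$

## III. Model and details of the method

The *host* $\phi$ obeys (3). We assume that $F(0,\cdot)$ has a fold at $f$ and that

$$
\sum_j\hat h_j(1-f_j)^2\,\partial_\epsilon F_j(0,f)<0 .
$$

Thus $\epsilon>0$ is the liquid side of a generic transition. Unless stated otherwise, $a$, $b$, $t_\sigma$ and $\tau$ refer to the host.

A *probe* is a finite list of further correlators $\psi_k$ obeying (3), with kernels $F^s_k(\epsilon,\phi,\psi)$ of the same polynomial type. We require that every monomial of $F_k^s$ contain a host correlator or some $\psi_l$ with $l<k$. The probe therefore cannot arrest unless the host does. Its plateau is denoted by $f^s$. If $f_k^s>0$, we fix any $\theta\in(0,f_k^s)$ and define the relaxation time by $\psi_k(\tau_k)=\theta$.

In Theorems 2 and 4 we detune the probe by multiplying its kernels by $1+\delta$. Here $\delta=\delta(\epsilon)$ is arbitrary, subject to $|\delta|\le\epsilon^p$ for some fixed $p>0$. The relevant scales will be

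$$
\Omega=|\delta|+\sqrt\epsilon,\qquad
t_*=\begin{cases}\tau\,\Omega^{1/b},&\delta\ge0,\\ \Omega^{-1/a},&\delta\le0.\end{cases} \tag{7}
$$

For $|\delta|\le\sqrt\epsilon$, the time $t_*$ equals $t_\sigma$ up to a bounded factor.

All estimates are for sufficiently small $\epsilon>0$. The letters $c,C$ denote positive constants independent of $\epsilon$ and $t$. We write $X\doteq Y$ if $X/Y=\epsilon^{o(1)}$, so that $X$ and $Y$ have the same exponent.

The method rests on a rearrangement of (3). For continuous monotone functions $v,w$ let

$$
\mathcal D[v,w](t)=\iint_{t',t''\le t<t'+t''}|dv(t')|\,|dw(t'')|
=\int_0^t|v(t-t'')-v(t)|\,|dw(t'')| . \tag{8}
$$

Adding and subtracting $m(t)$ in the memory integral turns (3) into

$$
\phi-(1-\phi)m=\nu|\dot\phi|+\mathcal D[m,\phi]>0. \tag{9}
$$

For a trial correlator $u$ with trial kernel $n$, define the residual

$$
R=u-(1-u)n-\nu|\dot u|-\mathcal D[n,u]. \tag{10}
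$$

A *block* is any subset of the correlators. In Lemmas 1–3 we write $\phi$ for a block and $m$ for its kernels.

**Lemma 1.**

*(a) For every $\xi>0$ there is an $L$ such that, for small $\epsilon$, each interval $[t,Lt]$ with $t\ge1$ contains a time at which the full vector of correlators is within $\xi$ of a static solution. In particular, no correlator exceeds its plateau by more than $\xi$ for $t\ge L$.*

*(b) Let $0\le u<1$ be constant. Suppose that $(1-u)m(t)\ge u$ at every $t\le t_2$ at which $\phi(t)\ge u$. Then $\phi>u$ on $[0,t_2]$.*

*(c) Let $u\le1$ and $n$ be continuous and nonincreasing on $[0,t_2]$, with $u$ differentiable on $[t_0,t_2]$, $t_0>0$. Suppose that $u\ge\phi$ on $[0,t_0]$, strictly at $t_0$; that $n(t)\ge m(t)$ whenever $u(t)\ge\phi(t)$; and that $R>0$ on $[t_0,t_2]$. Then $u>\phi$ on $[t_0,t_2]$. The same holds with the inequalities in these three hypotheses and in the conclusion reversed.*

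*Proof.* (a) A pair $(t',t'')$ contributes to (8) only for $\max(t',t'')\le t<t'+t''$. This interval has logarithmic length at most $\ln2$. Hence

$$
\int_1^\infty[\phi_j-(1-\phi_j)m_j]\,\frac{dt}t\le\nu_j+m_j(0)\ln2 .
$$

The brackets are positive, so at some time in $[t,Lt]$ they are all at most $C/\ln L$. The kernel polynomials converge uniformly on the unit cube as $\epsilon\to0$. Compactness gives the claim.

(b) At a first contact $\phi_j(t)=u_j$, the left side of (9) would be nonpositive.

(c) Let $\pi_u$ be the measure with distribution function $1-u_j$, including a possible atom at $0$. Then

$$
R_j(t)=\nu_j\dot u_j(t)+u_j(t)-\int_{[0,t]}n_j(t-t')\,\pi_u(dt').
$$

At a first contact $u_j(t)=\phi_j(t)$ with $t>t_0$, we have $\dot u_j\le\dot\phi_j$, and $n_j\ge m_j$ on $[0,t]$. The measures $\pi_u$ and $\pi_\phi$ have equal mass on $[0,t]$, and $\pi_u$ has the smaller distribution function. Since $m_j(t-t')$ is nondecreasing in $t'$,

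$$
\int n_j(t-t')\,\pi_u(dt')\ge\int m_j(t-t')\,\pi_\phi(dt').
$$

Equation (3) gives $R_j(t)\le0$, a contradiction. The reversed case is identical. ∎

## IV. Results

We begin with the static expansion near a plateau and turn it into bounds on the dynamics. These bounds are then applied to general probes, to probes at a fold, and to the dipole.

### A. Static properties

For a static solution $f$ and $u=f+v$, Taylor's formula gives

$$
u-(1-u)F(u)=\frac{v-Av}{1-f}+v\,(F'v)-\tfrac12(1-f)F''(v,v)+O(|v|^3). \tag{11}
$$

Let $f$ be marginal, and put $d=h\,(F'h)=h^2/(1-f)^2$. The linear part of (11) has the left null vector $(1-f)\hat h$. By (5), we can therefore choose $h^{(2)}$ such that for

$$
U(g)=f+hg+h^{(2)}g^2
$$

the expression (11) equals $\mu d\,g^2+O(g^3)$.

We use two kinds of trial functions, built from nonincreasing scalar functions $g(t)$ and $s(t)$.

* For a probe block, take $u=U(g)$ and $n=(1+s)F(u)$, and put $e_j=f_j/d_j$.
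* For the host, take $u=U(g)+\epsilon h^{(0)}$, $n=F(\epsilon,u)$ and $s=-\epsilon$. Choose $h^{(0)}$ so that the term of $u-(1-u)n$ linear in $\epsilon$ is $e\,d\,\epsilon$ with a scalar $e$. The assumption on $\partial_\epsilon F$ gives $e>0$. Put $e_j=e$.

In both cases, for $|g|,|s|\le r$ with $r$ small,

$$
\frac{u_j-(1-u_j)n_j}{d_j}=\mu g^2-e_js+O(r)\,(g^2+|s|). \tag{12}
$$

Moreover $u$ and $n$ are nonincreasing, with

$$
|du_j|=h_j(1+O(r))\,|dg|,\qquad
|dn_j|=\frac{d_j}{h_j}(1+O(r))\,|dg|+O(1)\,|ds|, \tag{13}
$$

where the last term is nonnegative.

We will take $g$ to be a combination of powers. For $y,y'>-1$, the function $\mathcal D[t^y,t^{y'}]$ is a finite multiple of $t^{y+y'}$. Euler's beta integral gives

$$
\mathcal D[t^y,t^y]=\mu_y\,t^{2y},\qquad y>-1/2. \tag{14}
$$

The integral representation of $\ln\Gamma$ yields

$$
\Lambda(y):=-\ln(1-\mu_y)=\int_0^\infty\frac{(1-e^{-yv})^2}{v(e^v-1)}\,dv .
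$$

Thus $\mu_y$ increases with $|y|$ on either side of $0$, it tends to $1$ as $y\to\infty$, and $a<b$. The factorization $1-e^{-yv}=(1-e^{-yv/2})(1+e^{-yv/2})$ shows that

$$
\Lambda(-a/2)<\tfrac14\Lambda(-a)=\tfrac14\Lambda(b)<\Lambda(b/2).
$$

Consequently, for any second fold with exponents $a',b'$,

$$
b'\ge b/2\quad\Longrightarrow\quad a'>a/2. \tag{15}
$$

### B. Dynamical properties: near a plateau

In the next two lemmas $\omega$ and $\bar t$ depend on $\epsilon$, with $\omega\to0$, and $x=t/\bar t$.

**Lemma 2.** *Let the plateau $f$ of a block be a fold of $F$, and let $\alpha,\beta>0$ be smaller than the critical and von Schweidler exponents of this fold, respectively. Assume that $\omega\bar t^{\,\alpha}\to\infty$. Suppose either that the block is the host and $\omega^2=\epsilon$, or that*

$$
m\le(1+s)F(\phi),\qquad s=\omega^2(x^{-2\alpha}-1).
$$

*Then for all $t>0$,*

$$
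\phi-f\le C\omega x^{-\alpha}-c\min\{\omega x^\beta,1\}. \tag{16}
$$

*Proof.* Put $P=K\omega x^{-\alpha}$ with $K\ge1$, $N=K'\omega x^\beta$, and $\Sigma=P^2+N^2$. Define $t_1,t_2$ by $P(t_1)=N(t_2)=r$. Then $t_1\to\infty$ and $t_2/t_1\to\infty$.

On $[t_1,t_2]$ use the trial functions with $g=P-N$. Set $u=1$ on $[0,t_1/2]$ and interpolate linearly up to $t_1$. Define $n$ by the same formula as in Section IV A, capped at a large constant that exceeds all kernels. The cap is inactive after $t_1$, and $n\ge m$ whenever $u\ge\phi$.

Fix $L\ge2$. On $[t_1/2,Lt_1]$ the difference $u-f$ is bounded below by a positive constant. By Lemma 1(a), $\phi-f\le o(1)$ there. So the initial hypothesis of Lemma 1(c) holds with $t_0=Lt_1$.

Now let $Lt_1\le t\le t_2$. By (13) and (14), pairs with both times after $t_1$ contribute to $\mathcal D[n_j,u_j]/d_j$ at most

$$
\mu_{-\alpha}P^2+\mu_\beta N^2+CPN+Cr\Sigma .
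$$

The last term includes the contribution of $ds$, which is at most $CP^2(P+N)$.

If one time of a pair precedes $t_1$, the other lies in $[t-t_1,t]$. Both $u$ and $n$ are bounded. These pairs and the term $\nu|\dot u|$ therefore contribute at most $C(P+N)t_1/t$. Here

$$
t_1/t\le L^{\alpha-1}P/r .
$$

Together with (12) we obtain

$$
\frac{R_j}{d_j}\ge\Big(\Delta-Cr-\frac C{K^2}-\frac{CL^{\alpha-1}}r\Big)\Sigma-C_1PN+c\,\omega^2, \tag{17}
$$

where $\Delta=\mu-\max\{\mu_{-\alpha},\mu_\beta\}>0$. The constants do not depend on $K,K',L$ or on small $r$. Choose $r$, $K$ and then $L$ so that the bracket is at least $\Delta/2$.

The right side of (17) is then positive unless $\Delta\Sigma/2\le C_1PN$. In that case $P/N$ is bounded above and below. Since $P^\beta N^\alpha=K^\beta K'^\alpha\omega^{\alpha+\beta}$, it follows that

$$
PN\le C(K^\beta K'^\alpha)^{2/(\alpha+\beta)}\omega^2 .
$$

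For small $K'$ we get $R>0$ in this case too.

Lemma 1(c) gives (16) on $[t_1,t_2]$. The host's shift $\epsilon h^{(0)}$ is absorbed because it is $o(P+N)$. Before $t_1$ the bound is trivial for large $C$. After $t_2$ it follows from monotonicity and $P(t_2)\to0$. ∎

**Lemma 3.** *Let $f$ be marginal for $F$, and let $\beta>0$ satisfy $\mu_\beta>\mu$.*

*(a) Suppose that $\phi>f$ and $m\ge F(f)$ for $x\le1$, and that $m\ge(1-\omega^2x^{2\beta})F(\phi)$ for $x>1$. Then $\phi-f\ge-C\omega x^\beta$ for all $t$.*

*(b) For the host, let $\omega^2=\epsilon$, $a<\alpha<1/2$ and $\omega\bar t^{\,\alpha}\to0$. Then $\phi-f\ge c\,\omega x^{-\alpha}-C\omega x^\beta$ for $t\ge1$.*

*Proof.* Put $N=K\omega x^\beta$ and define $t_2$ by $N(t_2)=r$. After $t_2$ both bounds are trivial for large $C$.

(a) Take $g=-N$ and $s=-N^2/K^2$. Equations (12)–(14) give

$$
R_j/d_j\le(\mu-\mu_\beta+Cr+C/K^2)N^2<0
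$$

for small $r$ and large $K$. For $x\le1$ we have $u\le f<\phi$ and $n\le F(f)\le m$. Apply Lemma 1(c) with $t_0=\bar t$.

(b) Define $P$, $\Sigma$ and $t_1$ as in Lemma 2. Now $t_1\to0$. Take $g=P-N$ on $[t_1,t_2]$ and keep it constant before $t_1$. Since $\phi_j\ge e^{-t/\nu_j}$, we have $\phi>u$ on $[0,Lt_1]$ for fixed $L\ge2$.

For $t\ge Lt_1$, the pairs removed from $\mathcal D[P-N,P-N]$ by this truncation have mass at most

$$
\frac{C(P+N)}t\int_0^{t_1}t'\,|d(P-N)(t')|\le Cr(P+N)\frac{t_1}t\le CL^{\alpha-1}\Sigma .
$$

Drop the positive cross terms in $\mathcal D$, and use $g^2\le\Sigma$ and $\epsilon\le\Sigma/K^2$. This gives

$$
R_j/d_j\le\big(\mu-\min\{\mu_{-\alpha},\mu_\beta\}+Cr+C/K^2+CL^{\alpha-1}\big)\Sigma .
$$

The bracket is negative for small $r$ and large $K,L$. Apply Lemma 1(c). ∎

For the host, these lemmas give Götze's exponents [1] in the uniform form needed below. For every $\eta>0$,

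$$
\phi(t)-f\ge\epsilon^{\eta}t^{-a}-\epsilon^{-\eta}(t/\tau)^b\qquad(t\ge1), \tag{18}
$$

$$
\phi(t)-f\le\epsilon^{-\eta}t^{-a}-\epsilon^{\eta}\min\{(t/\tau)^b,1\}\qquad(t>0), \tag{19}
$$

$$
\phi(\epsilon^{-\eta}\tau)\le f-c. \tag{20}
$$

To see this, take $\bar t=\epsilon^{-1/(2\alpha)-\eta'}$ in Lemma 2 and $\bar t=\epsilon^{-1/(2\alpha)+\eta'}$ in Lemma 3(b). Choose $\eta'>0$ small and $(\alpha,\beta)$ close to $(a,b)$. For $1\le t\le\tau/\epsilon$, the functions $\omega x^{-\alpha}$ and $\omega x^\beta$ then differ from $t^{-a}$ and $(t/\tau)^b$ by arbitrarily small powers of $\epsilon$. This proves (18)–(20) in that range. Outside it, the bounds are trivial or follow from (20) by monotonicity.

### C. Dynamical properties: general probes

**Theorem 1.** *Let $\psi$ be any probe, with $\delta=0$, and let $f_k^s>0$. Then*

$$
\frac1{2a}<\liminf_{\epsilon\to0}\frac{\ln\tau_k}{\ln(1/\epsilon)}\le\limsup_{\epsilon\to0}\frac{\ln\tau_k}{\ln(1/\epsilon)}\le\gamma .
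$$

*The relaxation times of the host are $\doteq\tau$. So is $\tau_k$ if the stability matrix of $F^s(0,f,\cdot)$ at $f^s$ has spectral radius below $1$.*

The two-sided bound allows any singularity of the probe, however degenerate.

*Proof. Upper bound.* By (20) and Lemma 1(a), the system comes arbitrarily close to a static solution within a bounded multiple of $\epsilon^{-\eta}\tau$, and the host part of this solution is not $f$. The host part is therefore $0$. The probe part then vanishes by induction on $k$. So all correlators have fallen below any fixed threshold. For the host, (18) gives the matching lower bound.

*The probe stays above its plateau until $\bar t=\epsilon^\eta t_\sigma$.* Let $\eta$ be small. By (18), used with a much smaller $\eta$, we have $\phi\ge(1+\sqrt\epsilon)f$ on $[0,\bar t]$. Put

$$
u_k=(1+c_k\sqrt\epsilon)f_k^s,\qquad c_0=1,\qquad c_k=\tfrac12c_{k-1}(1-f_k^s).
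$$

Every monomial of $F^s_k$ contains a host factor or an earlier probe factor. Hence, whenever $\psi\ge u$ and $t\le\bar t$,

$$
m_k\ge\big(1+c_{k-1}\sqrt\epsilon-C\epsilon\big)\frac{f_k^s}{1-f_k^s}\ge\frac{u_k}{1-u_k}.
$$

By Lemma 1(b),

$$
\psi>f^s,\qquad m\ge f^s/(1-f^s)\qquad\text{on }[0,\bar t]. \tag{21}
$$

*The departure from the plateau takes a further power of $\epsilon$.* Discard the correlators with zero plateau and all monomials containing them. This lowers the remaining kernels and preserves their static equations. Split the remaining correlators into the strongly connected blocks of their dependency graph. Order the blocks so that each depends only on itself, on earlier blocks and on the host.

We show by induction over the blocks that, for $x=t/\bar t\ge1$, no correlator lies more than $C\epsilon^\kappa x^\beta$ below its plateau. The numbers $\kappa\in(0,1/2]$ and $\beta>0$ will not depend on $\eta$. By (18), the host satisfies this with $(\kappa,\beta)=(1/2,b)$.

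Consider the next block, with plateau $f_B$. Let $F$ be its kernel at $\epsilon=0$, with the host and the earlier blocks set to their plateaus. By induction,

$$
m\ge(1-C\epsilon^\kappa x^\beta)F(\psi)\qquad(x\ge1).
$$

Let $\rho$ be the spectral radius of the block's stability matrix and $h>0$ the corresponding eigenvector. We have $\rho\le1$. Otherwise (11) and Lemma 1(b), at $\epsilon=0$, would keep $\psi$ above $f_B+gh$ forever for some small $g>0$.

If $\rho<1$, fix $t$ and take the constant $u=f_B-C'\epsilon^\kappa x^\beta h$ with $C'$ large. By (11) and (21), Lemma 1(b) applies on $[0,t]$ as long as $\epsilon^\kappa x^\beta$ is small. When it is not small, the claimed bound is trivial. So $(\kappa,\beta)$ is unchanged.

If $\rho=1$, then $\lambda>0$. Indeed, $\lambda=0$ would make $F$ affine. Then $F'f_B\le F(f_B)$, so $Af_B\le(1-f_B)f_B<f_B$ and $\rho<1$. We can therefore choose $\beta'\ge\beta$ with $\mu_{\beta'}>1-\lambda$. Lemma 3(a), with $\omega^2=C\epsilon^\kappa$ and (21), gives the claim with $(\kappa/2,\beta')$.

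At the end of the induction we have $\tau_k\ge c\,\epsilon^{\eta-\kappa/\beta}t_\sigma$. Since $\eta$ is arbitrary, the strict lower bound follows. If all blocks have $\rho<1$, then $\kappa/\beta=1/(2b)$ and $\tau_k\doteq\tau$. ∎

### D. Dynamical properties: probes at a fold

**Theorem 2.** *Suppose that every monomial of $F^s$ contains a host factor, and that $F^s(0,f,\cdot)$ has a fold with von Schweidler exponent $b'$. If $b'\ge b/2$, then*

$$
\tau_k\doteq t_*\,\Omega^{-1/(2b')}\doteq
\begin{cases}
\epsilon^{-\gamma}\,\delta^{\,1/b-1/(2b')},&\delta\ge\sqrt\epsilon,\\
\epsilon^{-1/(2a)-1/(4b')},&|\delta|\le\sqrt\epsilon,\\
|\delta|^{-1/a-1/(2b')},&\delta\le-\sqrt\epsilon .
\end{cases} \tag{22}
$$

*For $\delta=0$ and any $b'$, one has $\tau_k\doteq\epsilon^{-\gamma'}$ with*

$$
\gamma'=\frac1{2a}+\frac1{2\max\{b,2b'\}}. \tag{23}
$$

The mechanism is as follows. At time $t_*$ the host drives the probe through its transition by an amount of order $\Omega$. A fold responds with the much larger amplitude $\sqrt\Omega$. This deviation then grows with the probe's own exponent $b'$.

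To prove this, we say that a kernel has *passage* $(t_*,\Omega;\alpha,\beta)$ with respect to $F$ if, for every small $\eta>0$,

$$
(1+s_-)F(\psi)\le m\le(1+s_+)F(\psi).
$$

Here $t_\pm=\epsilon^{\mp\eta}t_*$ and

$$
s_-=\begin{cases}0,&t\le t_-,\\-\epsilon^{-\eta}\Omega\,(t/t_-)^\beta,&t>t_-,\end{cases}
\qquad
s_+=\begin{cases}\epsilon^{-\eta}\Omega\,(t/t_+)^{-\alpha},&t\le t_+,\\-\epsilon^\eta\Omega,&t>t_+.\end{cases} \tag{24}
$$

**Lemma 4.** *If every monomial of $F^s$ contains a host factor, the detuned kernel has passage $(t_*,\Omega;a,b)$ with respect to $F^s(0,f,\cdot)$, with the scales (7). Moreover $\Omega t_*^a\ge1$, and the value $0$ in $s_-$ may be replaced by $\epsilon^\eta\Omega$.*

*Proof.* Relative to its value at $\epsilon=\delta=0$ and $\phi=f$, each monomial carries a nonincreasing factor

$$
1+s=(1+\delta)(1+O(\epsilon))\prod(\phi_j/f_j),
$$

with a nonempty product. From (18) and (19), for every $\eta_0>0$,

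$$
\delta+\epsilon^{\eta_0}t^{-a}-\epsilon^{-\eta_0}(t/\tau)^b\le s\le\delta+\epsilon^{-\eta_0}t^{-a}-\epsilon^{\eta_0}\min\{(t/\tau)^b,1\}.
$$

The term $O(\epsilon)$ has been absorbed using $t^{-a}+\min\{(t/\tau)^b,1\}\ge\sqrt\epsilon$. The lower bound holds for $t\ge1$. For $t<1$ we use $s(t)\ge s(1)$, noting that $t_-\ge1$ for small $\eta$.

By (7), both $t_*^{-a}$ and $(t_*/\tau)^b$ are at most $\Omega$. Take $\eta_0=a\eta/4$. Then $s\ge-2\Omega(t/t_-)^b$ for $t>t_-$, and $s\le2\Omega(t/t_+)^{-a}$ for $t\le t_+$.

If $\delta\ge0$, then $(t_*/\tau)^b=\Omega$ and $\delta+t_*^{-a}\ge c\Omega$. Hence

$$
s\ge(c\epsilon^{\eta_0}-\epsilon^{b\eta-\eta_0})\Omega\quad(t\le t_-),\qquad
s\le(2-\epsilon^{\eta_0-b\eta})\Omega\quad(t>t_+).
$$

If $\delta\le0$, then $t_*^{-a}=\Omega$ and $|\delta|+(t_*/\tau)^b\ge c\Omega$. Hence

$$
s\ge(\epsilon^{\eta_0-a\eta}-2)\Omega\quad(t\le t_-),\qquad
s\le(\epsilon^{a\eta-\eta_0}-c\epsilon^{\eta_0})\Omega\quad(t>t_+).
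$$

In both cases $s\ge\epsilon^\eta\Omega$ up to $t_-$, and $s\le-\epsilon^\eta\Omega$ after $t_+$. ∎

**Lemma 5.** *Let the plateau $f^s$ of a probe block be a fold of $F$, with exponents $a',b'$. Let its kernel have passage $(t_*,\Omega;\alpha,\beta)$ with respect to $F$, where $\Omega$ lies between two fixed positive powers of $\epsilon$.*

*(a) One has $\tau_k\ge\epsilon^{o(1)}\,t_*\,\Omega^{-1/\max\{2b',\beta\}}$.*

*(b) Suppose also that $\alpha<2a'$, $\beta\le2b'$ and $\Omega t_*^\alpha\ge1$. Then for every $\eta>0$, $\psi\le f^s-c$ at time $\epsilon^{-\eta}t_*\Omega^{-1/(2b')}$. Furthermore, $\psi_k/f_k^s-1$ lies between the functions (24) belonging to $(t_*,\sqrt\Omega;\alpha/2,b')$.*

*Proof.* (a) Lemma 1(b) gives $\psi>f^s$ and $m\ge F(f^s)$ up to $t_-$. For any $\beta_1>\max\{b',\beta/2\}$, apply Lemma 3(a) with $\bar t=t_-$ and $\omega^2=\epsilon^{-\eta}\Omega$:

$$
\psi-f^s\ge-C\epsilon^{-\eta/2}\sqrt\Omega\,(t/t_-)^{\beta_1}. \tag{25}
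$$

Let $\eta\to0$ and $\beta_1\to\max\{b',\beta/2\}$.

(b) Put $\omega^2=\epsilon^\eta\Omega$ and $\bar t=(2\epsilon^{-2\eta})^{1/\alpha}t_+$. Then $s_+\le\omega^2(x^{-\alpha}-1)$ and $\omega\bar t^{\,\alpha/2}\to\infty$. For any $0<\beta_2<b'$, Lemma 2 gives

$$
\psi-f^s\le C\omega x^{-\alpha/2}-c\min\{\omega x^{\beta_2},1\}. \tag{26}
$$

Use (25) and (26) with a value of $\eta$ much smaller than the prescribed one, and with $\beta_1,\beta_2$ close to $b'$. Equation (26) gives the first claim and the new bound $s_+$.

The new bound $s_-$ follows from (25) and from $\psi>f^s$ up to $t_-$. It is trivial when $\sqrt\Omega\,(t/t_-)^{b'}\ge1$. Otherwise $t/t_-$ is bounded by a fixed power of $1/\epsilon$, so replacing $\beta_1$ by $b'$ costs an arbitrarily small power of $\epsilon$. ∎

*Proof of Theorem 2.* Lemmas 4 and 5(a) give all the lower bounds. If $b'\ge b/2$, then $a<2a'$ by (15), so Lemma 5(b) applies. The probe part of any static solution is $0$ or $f^s$. By Lemma 1(a), the probe therefore falls from $f^s-c$ to below $\theta$ within a bounded factor in time. This proves (22). If $b'<b/2$ and $\delta=0$, Theorem 1 supplies the upper bound. ∎

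Lemma 5 can be iterated, and this shows that Theorem 1 is sharp.

**Theorem 3.** *For every host and every $\gamma'\in(1/(2a),\gamma]$ there is a probe with a correlator such that $f_k^s>0$ and $\tau_k\doteq\epsilon^{-\gamma'}$.*

*Proof.* We use the critical kernels of Götze's $F_{12}$ model [1],

$$
G_\lambda(v)=\frac{(2\lambda-1)v+v^2}{\lambda^2},\qquad\tfrac12\le\lambda<1 .
$$

The identity $v-(1-v)G_\lambda(v)=v(v-1+\lambda)^2/\lambda^2$ and (5) show that $G_\lambda$ has a fold at $1-\lambda$ with exponent parameter $\lambda$.

Let $\psi_0$ be one host correlator, with plateau $f_0^s$. Define a probe by

$$
m_k=\frac{\psi_{k-1}}{f_{k-1}^s}\,G_{\lambda_k}(\psi_k),\qquad f_k^s=1-\lambda_k,\qquad k=1,\dots,J .
$$

For $k<J$ take $\lambda_k=1/2$, whose von Schweidler exponent is $1$. Let $b'$ be the exponent belonging to $\lambda_J$.

For $J=1$ and $b'\in[b/2,1]$, Theorem 2 gives all values of $\gamma'-1/(2a)$ in $[1/4,1/(2b)]$.

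For $J\ge2$ take $b'\in[1/2,1]$. By (15), every stage has a critical exponent above $a/2$. Lemmas 4 and 5(b) show inductively that for $k\ge2$ the kernel $m_k$ has passage

$$
\big(t_\sigma,\ \epsilon^{2^{-k}};\ 2^{1-k}a,\ 1\big).
$$

At each stage $\Omega t_*^\alpha=1$. In a static solution each $\psi_k$ equals $0$ or $f_k^s$. Lemmas 5 and 1(a) thus give $\tau_J\doteq\epsilon^{-\gamma'}$ with

$$
\gamma'=\frac1{2a}+\frac1{2^{J+1}b'}.
$$

The last term covers $[2^{-J-1},2^{-J}]$. Together with the case $J=1$, these intervals cover $(0,1/(2b)]$. ∎

### E. Dynamical properties: the dipole

We finally take a probe whose kernel is linear in its own correlators,

$$
m_k=(1+\delta)\sum_lW_{kl}(\epsilon,\phi)\,\psi_l,\qquad W(\epsilon,0)=0. \tag{27}
$$

We assume that $A=W(0,f)$ is irreducible with spectral radius $1$. The probe's type-A transition then coincides with the host's type-B transition at $\epsilon=\delta=0$. We also admit a further correlator $C_1$ with a nonzero kernel $\sum_lw_l(\epsilon,\phi)\psi_l$, where $w(\epsilon,0)=0$.

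For one mode, (27) is Sjögren's model [11]. On a finite wave-vector grid it is also the structure of the site representation for symmetric dumbbells [7,9]. There $\phi$ describes the total site density, $\psi$ the difference of the two site densities, and $C_1$ the dipole. The case $\delta=0$ corresponds to the critical elongation.

The plateau vanishes at a type-A transition, so we measure the relaxation by moments.

**Theorem 4.** *For every $k$ and every integer $i\ge0$,*

$$
\int_0^\infty t^i\psi_k(t)\,dt\doteq\int_0^\infty t^iC_1(t)\,dt\doteq\Omega\,t_*^{\,i+1}. \tag{28}
$$

*In particular, the mean relaxation time is*

$$
\frac{\int_0^\infty t\,C_1\,dt}{\int_0^\infty C_1\,dt}\doteq
\begin{cases}
\delta^{1/b}\epsilon^{-\gamma},&\delta\ge\sqrt\epsilon,\\
\epsilon^{-1/(2a)},&|\delta|\le\sqrt\epsilon,\\
|\delta|^{-1/a},&\delta\le-\sqrt\epsilon .
\end{cases} \tag{29}
$$

*For $|\delta|\le\sqrt\epsilon$, the area under $C_1$ diverges with the exponent $1/(2a)-1/2$.*

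*Proof.* Lemma 4 applies with $F(\psi)=A\psi$. Put $\Omega_\pm=\epsilon^{\mp\eta}\Omega$. Let $h$ and $\ell$ be the positive right and left eigenvectors of $A$, with $\max h_k=1$ and $\sum\ell_k=1$. Put $Y=\ell\cdot\psi$. Then $\ell\cdot m\le(1+s_+)Y$ and $m_k\le CY$.

*Lower bound.* Up to $t_-$ we have $m\ge(1+\Omega_-)A\psi$. Lemma 1(b) applies with $u=\Omega_-h/2$, because $(1-\Omega_-/2)(1+\Omega_-)\ge1$. So $\psi\ge c\,\Omega_-$ on $[0,t_-]$.

On this interval $\phi\ge f/2$ by (18). The kernel of $C_1$ is therefore at least $c\,\Omega_-$, and Lemma 1(b) gives $C_1\ge c\,\Omega_-$ with a smaller $c$. This proves the lower bounds in (28).

*Upper bound on the amplitude.* The Laplace transform of (3) reads $\hat\psi=(\nu+\hat m)(1-z\hat\psi)$, with $0<z\hat\psi<1$ for $z>0$. Hence $\hat\psi+z\hat\psi^2\le\nu+\hat m$. Summing with weights $\ell$ and using Jensen's inequality,

$$
z\hat Y(z)^2\le C+\int_0^\infty s_+Y\,e^{-zt}\,dt. \tag{30}
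$$

Let $Q(t)=\Omega_+[(t/t_+)^{-a}+1]$ and $M=\sup_tY/Q$, which is finite. We have $Q\ge s_+$, and $Q\ge t^{-a}$ because $\Omega t_*^a\ge1$.

Take $z=1/t$ with $t\ge1$. Monotonicity gives $z\hat Y\ge Y(t)/2$. Since $2a<1$, equation (30) yields

$$
Y(t)^2\le C/t+CMQ(t)^2\le C(1+M)Q(t)^2 .
$$

For $t\le1$ we have $Y\le1\le Q$. Thus $M^2\le C(1+M)$, and so $Y\le CQ$.

*Exponential cutoff.* With $\chi=-\dot\psi$, equation (3) is $\psi=\nu\chi+m*\chi$. For $0<y\le1/t_+$ and finite $t_2$, write $\tilde v=\int_0^{t_2}e^{yt}v\,dt$. Integration by parts gives $\tilde\chi\le1+y\tilde\psi$, and hence

$$
\tilde\psi\le(\nu+\tilde m)(1+y\tilde\psi). \tag{31}
$$

Put $I=\tilde Y$. The function $s_++\Omega_-$ vanishes after $t_+$ and is at most $Q$ before. Therefore

$$
\ell\cdot\tilde m\le(1-\Omega_-)I+C\int_0^{t_+}Q^2\,dt\le(1-\Omega_-)I+C\Omega_+^2t_+ .
$$

Sum (31) with weights $\ell$ and use $\Omega_+^2t_+\ge1$. For some constant $C_0\ge1$,

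$$
\Omega_-I\le C_0\Omega_+^2t_++C_0\,y\,I(1+I). \tag{32}
$$

Choose

$$
I_0=\frac{4C_0\Omega_+^2t_+}{\Omega_-}\ge1,\qquad
y=\frac{\Omega_-}{8C_0I_0}=\frac{\epsilon^{4\eta}}{32C_0^2\,t_+}.
$$

At $I=I_0$ the right side of (32) is at most $\Omega_-I_0/2$, so this value is impossible. Since $I$ is continuous in $t_2$ and starts from $0$, we conclude that $\int_0^\infty e^{yt}Y\,dt\le I_0$.

The analogue of (31) for $C_1$ is $\tilde C_1\le CI_0(1+y\tilde C_1)$. As $yI_0\to0$, it gives $\tilde C_1\le2CI_0$.

Finally, $t^i\le i!\,y^{-i}e^{yt}$. The moments in (28) are therefore at most $Cy^{-i}I_0\le\epsilon^{-C'\eta}\,\Omega\,t_*^{i+1}$, where $C'$ depends only on $i$. Since $\eta$ is arbitrary, the theorem follows. ∎

## V. Discussion and conclusions

Reference [4] found one critical temperature but several exponents, and regarded the second finding as a failure of ideal MCT. Theorems 1 and 3 show that the two findings are compatible within the theory. A single $T_c$ confines the exponent of a probe to $(1/(2a),\gamma]$, and no smaller set will do. The usual $\alpha$-scale coupling is recovered when the probe's stability matrix has spectral radius below $1$.

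An exponent other than $\gamma$ thus requires the probe to be near a singularity of its own. The tuning need not be exact. By (22) and (29), the anomalous laws persist for $|\delta|\le\sqrt\epsilon$, that is, down to $\epsilon\sim\delta^2$. For $\delta>0$ the exponent $\gamma$ takes over only closer to $T_c$. This gives exponents and a crossover scale for the precursor effects found numerically in Refs. [8,9].

The translational values $\gamma=2.56$ and $b=0.55$ of Ref. [4] give

$$
\frac1{2a}=\gamma-\frac1{2b}\approx1.65 .
$$

The exponent reported for the self dipole correlator is $1.66$. Equation (1) cannot produce this value for any fold, since its minimum, at $\lambda=1/2$, is about $1.76$. The exponents $1.8$ and $1.9$ for $l=1$ at finite wave vector [5] lie inside the interval (2). Two reported values lie outside it: $1.52$ for the collective dipole correlator [4] and $2.80$ for $l=6$ [5].

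The closeness of $1.66$ to $1/(2a)$ does not prove that this mechanism operates in the simulation. The simulated molecules have inertia and only approximate head–tail symmetry. Their relaxation times were defined by a fixed threshold, whereas (29) uses moments. Our theorems concern overdamped scalar equations with nonnegative couplings and no feedback of the probe on the host. They fix exponents, but not prefactors or master functions. Whether (2) holds for the full matrix-valued molecular theory remains open.

The dipole result can be tested with symmetric dumbbells of adjustable elongation. At the critical elongation, the area under $C_1$ and its mean relaxation time should diverge with the exponents $1/(2a)-1/2$ and $1/(2a)$. Both are fixed by the translational dynamics alone.
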